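\documentclass[12pt]{amsart}

\usepackage{times,amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Proj}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Degenerate anti-invariant Kontsevich-Zorich spectra]{Infinitely many Teichm\"uller curves \\ with degenerate anti-invariant \\ Kontsevich-Zorich spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit three $SL(2,\R)$-invariant families of non-orientable holomorphic quadratic differentials, in genera $3$ and $4$, for which all non-trivial Lyapunov exponents of the anti-invariant part of the Hodge bundle vanish. Each family contains infinitely many closed orbits, and carries an ergodic invariant measure which is not supported on a single orbit. This answers a question of Eskin, Kontsevich and Zorich. We also list all families of cyclic covers of the pillowcase with the same vanishing property.
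\end{abstract}
\maketitle

\section{Introduction}\label{intro}

In this note we answer a question of Eskin, Kontsevich and Zorich \cite[Problem 2]{EKZ}. It concerns non-orientable quadratic differentials for which the anti-invariant Kontsevich-Zorich spectrum is \emph{totally degenerate}, and it asks whether there are invariant loci with this property besides a short list of square-tiled cyclic covers. For abelian differentials the corresponding problem has exactly two solutions, both of them closed orbits. We show that in the non-orientable case there are infinitely many solutions in a single stratum, and that there are solutions which are not closed orbits. Our tool is the symmetry argument of Forni \cite{ForniSurvey} and Forni-Matheus \cite{FM}, applied to cyclic covers with a fifth branch point which is free to move.

We first fix the terminology. Let $\cQ(d_1,\dots,d_r)$ be the stratum of pairs $(X,q)$, where $X$ is a compact Riemann surface of genus $g$ and $q$ is a quadratic differential of area $1$, not the square of an abelian differential, with singularities of orders $d_j\geq -1$, $d_j\neq 0$. The group $SL(2,\R)$ acts on each stratum, and its diagonal subgroup gives the Teichm\"uller flow. We shall use the following structures:
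\begin{itemize}
\item there is a connected double cover $\widehat X\to X$, branched at the singularities of odd order, on which $q$ becomes the square of a holomorphic $1$-form $\omega$;
\item the deck involution splits $H^1(\widehat X,\R)$ into an invariant part $H^+$ of dimension $2g$ and an anti-invariant part $H^-$ of dimension $2h$, and we write $\Omega^-$ for the space of anti-invariant holomorphic $1$-forms;
\item the number $h=\dim_\C\Omega^-$ is the \emph{effective genus}, and $h=g-1+b/2$, where $b$ is the number of singularities of odd order;
\item the Kontsevich-Zorich cocycle, that is, parallel transport along the Teichm\"uller flow, preserves $H^+$ and $H^-$.
\end{itemize}
With respect to an ergodic $SL(2,\R)$-invariant probability measure $\mu$, the non-negative halves of the Lyapunov spectra of $H^+$ and $H^-$ are written
$$\lambda_1^+\geq\dots\geq\lambda_g^+\geq 0\,,\qquad 1=\lambda_1^-\geq\lambda_2^-\geq\dots\geq\lambda_h^-\geq 0\,.$$
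Since period coordinates on the stratum take values in anti-invariant cohomology, it is the second list which determines the Lyapunov exponents of the Teichm\"uller flow.

\begin{definition}
The measure $\mu$ is \emph{degenerate} if $h\geq 2$ and $\lambda_2^-=\dots=\lambda_h^-=0$. A closed $SL(2,\R)$-orbit, or the associated Teichm\"uller curve, is degenerate if its invariant probability measure is.
\end{definition}

For abelian differentials, closed orbits whose non-trivial exponents all vanish were found by Forni \cite{ForniSurvey} in genus $3$ and by Forni and Matheus \cite{FM} in genus $4$. That case is now completely understood:

\begin{theorem}[M\"oller \cite{Moeller}, Aulicino \cite{Aulicino}, Aulicino-Norton \cite{AN}]\label{t.abelian}
An ergodic $SL(2,\R)$-invariant probability measure on a stratum of abelian differentials of genus at least $2$ whose second Kontsevich-Zorich exponent vanishes is supported on one of these two closed orbits.
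\end{theorem}

In the non-orientable case, Forni, Matheus and Zorich \cite{FMZ1} listed a few degenerate closed orbits among the cyclic covers of the sphere branched at four points. The spectra of all such covers are computed in \cite{EKZ2}. Problem 2 of \cite{EKZ} asks for examples outside this list. The companion Problem 3, on the vanishing of the exponents $\lambda_i^+$, was answered by Grivaux and Hubert \cite{GH}. In their examples the Riemann surface $X$ does not vary at all, which is impossible for a holomorphic $q$.

Our main result is the following. Consider the three families of curves
\begin{equation}\label{e.curves}
\begin{aligned}
w^4&=(z-x_1)(z-x_2)(z-x_3)^2(z-x_4)^2\,,\\
w^4&=(z-x_1)(z-x_2)(z-x_3)(z-x_4)^2\,,\\
w^3&=(z-x_1)(z-x_2)(z-x_3)(z-x_4)\,,
\end{aligned}
\end{equation}
where $x_1,\dots,x_4\in\C$ are distinct. All three are also branched over $z=\infty$. We equip them with the pull-back $q$ of
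\begin{equation}\label{e.pillow}
q_0=\frac{c\,dz^2}{(z-x_1)(z-x_2)(z-x_3)(z-x_4)}\,,
\end{equation}
where $c\in\C^*$ is any constant for which $q$ has area $1$.

\begin{theorem}\label{t.main}
The families \eqref{e.curves} are $SL(2,\R)$-invariant subsets of the strata
$$\cQ(2,2,2,2)\,,\qquad \cQ(6,2,2,2)\,,\qquad \cQ(4,1,1,1,1)\,,$$
of effective genus $2$, $3$ and $4$ respectively. If $\cV$ is any of these subsets, then:
\begin{enumerate}
\item[(a)] every ergodic $SL(2,\R)$-invariant probability measure carried by $\cV$ is degenerate;
\item[(b)] $\cV$ contains infinitely many closed orbits;
\item[(c)] $\cV$ carries an ergodic $SL(2,\R)$-invariant probability measure for which every orbit has measure zero.
\end{enumerate}
\end{theorem}

The list in \cite{FMZ1} is finite, so (b) and (c) each answer the question. They also show that both the finiteness and the closedness in Theorem~\ref{t.abelian} fail for quadratic differentials. Together with a known example in effective genus $5$ and the sum formula of \cite{EKZ}, the theorem gives the exact range of effective genera.

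\begin{corollary}\label{c.range}
Degenerate measures of effective genus $h$ exist if and only if $2\leq h\leq 5$.
\end{corollary}

Finally, Theorem~\ref{t.list} shows that \eqref{e.curves} contains every family of cyclic covers of \eqref{e.pillow} which has a free branch point and satisfies (a), whatever the degree and the number of branch points.

In \S 2 we quote two formulas for the sum of the exponents. In \S 3 we turn the symmetry argument into a necessary and sufficient condition for cyclic covers. Theorem~\ref{t.main} and Corollary~\ref{c.range} are proved in \S 4, and the classification in \S 5.

\smallskip
{\bf Related work.} Cyclic covers with more than four branch points were used to produce zero exponents by McMullen \cite{McMullen} and by Forni, Matheus and Zorich \cite{FMZ3}. The eigenspaces which appear in \S 4 are classical local systems with finite monodromy (see \cite{CW}). For the first family in \eqref{e.curves}, Booher and Pries \cite[\S 3]{BP} observed, in their work on supersingular curves, that the Prym variety has a constant elliptic factor.

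\section{Two formulas for the sum of the exponents}

Let $(X,q)$ be a point of a stratum. The space $\Omega^-$ carries a Hermitian product and a symmetric bilinear form, given by
$$(\alpha,\beta)=\frac i2\int_{\widehat X}\alpha\wedge\overline\beta\,,\qquad B_q(\alpha,\beta)=\frac i2\int_{\widehat X}\frac{\alpha}{\omega}\,\frac{\beta}{\omega}\;\omega\wedge\overline\omega\,.$$
Let $\|B_q\|^2$ be the sum of the squared moduli of the entries of $B_q$ in an orthonormal basis of $\Omega^-$. The next statement is Forni's version of the Kontsevich-Zorich formula, applied to the invariant subbundle $H^-$.

\begin{theorem}[Forni \cite{Forni}, Forni-Matheus-Zorich \cite{FMZ2}]\label{t.forni}
For every ergodic $SL(2,\R)$-invariant probability measure $\mu$ on a stratum,
$$\lambda_1^-+\dots+\lambda_h^-=\int\|B_q\|^2\,d\mu\,.$$
\end{theorem}

We have $B_q(\omega,\beta)=(\beta,\omega)$. Hence, in an orthonormal basis whose first vector is a positive multiple of $\omega$, the matrix of $B_q$ is block diagonal, with blocks $1$ and $B_q|_{\omega^\perp}$. This gives:

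\begin{corollary}\label{c.rank}
If $h\geq2$, the measure $\mu$ is degenerate if and only if $B_q$ has rank $1$ for $\mu$-almost every $q$.
\end{corollary}

The second formula is proved in \cite{EKZ} for regular invariant suborbifolds. By \cite{EM} and \cite{AMY}, it holds for all ergodic invariant probability measures.

\begin{theorem}[Eskin-Kontsevich-Zorich \cite{EKZ}, Theorem 2]\label{t.ekz}
Let $\mu$ be an ergodic $SL(2,\R)$-invariant probability measure on $\cQ(d_1,\dots,d_r)$, with area Siegel-Veech constant $c_{\rm area}(\mu)\geq 0$. Then
\begin{align*}
\sum_{i=1}^g\lambda_i^+&=\frac1{24}\sum_{j=1}^r\frac{d_j(d_j+4)}{d_j+2}+\frac{\pi^2}{3}\,c_{\rm area}(\mu)\,,\\
\sum_{i=1}^h\lambda_i^--\sum_{i=1}^g\lambda_i^+&=\frac14\sum_{d_j\ {\rm odd}}\frac1{d_j+2}\,.
\end{align*}
\end{theorem}

Bounds on the genus are derived from this formula in \cite{EKZ}. We need the following one.

\begin{corollary}\label{c.bound}
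A degenerate measure has effective genus $h\leq 5$.
\end{corollary}

\begin{proof}
Write $d(d+4)/(d+2)=d+2d/(d+2)$ and use $\sum d_j=4g-4=4h-2b$. Adding the two formulas, we obtain
$$24\sum_{i=1}^h\lambda_i^-\;\geq\;4h+\sum_{d_j\ {\rm even}}\frac{2d_j}{d_j+2}+\sum_{d_j\ {\rm odd}}\frac{2}{d_j+2}\;>\;4h\,.$$
The last inequality is strict because a non-orientable quadratic differential has at least one singularity. For a degenerate measure the left side equals $24$.
\end{proof}

\section{Symmetries of cyclic covers}

A \emph{type} is a tuple $(N;a_1,\dots,a_4;a_5,\dots,a_n)$ with $n\geq4$, where the $a_j\in\Z/N$ generate $\Z/N$ and have sum zero, and $a_j\neq0$ for $j\geq5$. Given distinct points $x_1,\dots,x_n$ of $\Proj^1(\C)$, we choose a coordinate $z$ in which they are finite. Let $X$ be the compact Riemann surface defined by
$$w^N=\prod_{j=1}^n(z-x_j)^{a_j}\,,$$
and let $q$ be the pull-back of \eqref{e.pillow}, of area $1$. We call the indices $1,\dots,4$ the \emph{corners}, and the other indices \emph{free}. Above $x_j$ there are $\gcd(N,a_j)$ points, each of ramification index $e_j=N/\gcd(N,a_j)$. At these points $q$ has order
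\begin{equation}\label{e.orders}
e_j-2\quad\text{if } j\leq4\,,\qquad\qquad 2e_j-2\quad\text{if } j\geq5\,.
\end{equation}

In the group $(\Q/\Z)^n$ put
$$\psi=\tfrac1N(a_1,\dots,a_n)\,,\qquad \eps=\tfrac12(1,1,1,1;0,\dots,0)\,.$$
By Kummer theory, $q$ is a square if and only if $\eps$ lies in the cyclic group $\langle\psi\rangle$. \emph{We only consider types for which $\eps\notin\langle\psi\rangle$.}

Let $\cV(\psi)$ be the set of all pairs $(X,q)$ of the given type. This set is $SL(2,\R)$-invariant. Indeed, a matrix takes $(\Proj^1(\C),q_0)$ to another sphere with a quadratic differential having four simple poles, by an orientation-preserving homeomorphism. It takes $X$ to the cyclic cover of that sphere with the same local monodromies at the images of the $x_j$.

The function field of $\widehat X$ is generated over that of $X$ by a square root of $\prod_{j\leq4}(z-x_j)$. Thus $\widehat X$ is an abelian cover of the sphere of degree $2N$, and the character group of its deck group is identified with $\langle\psi\rangle\oplus\langle\eps\rangle$. For a non-zero element $\chi$ of this group, let $t_j\in[0,1)$ represent its coordinates. The \emph{support} of $\chi$ is the set of $j$ with $t_j\neq0$. Denote its cardinality by $s(\chi)$, and put
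$$t(\chi)=\sum_{j=1}^n t_j\,,\qquad f_\chi=\prod_{j=1}^n(z-x_j)^{t_j}\,.$$
Then $t(\chi)$ is a positive integer, $t(\chi)+t(-\chi)=s(\chi)$, and $f_\chi$ is a meromorphic function on $\widehat X$, defined up to a constant factor. The next lemma is the Chevalley-Weil formula (compare \cite[Lemma 4.3]{B}).

\begin{lemma}\label{l.eigen}
The eigenspace decomposition of $\Omega^-$ under the deck group is
$$\Omega^-=\bigoplus_{\chi\in\eps+\langle\psi\rangle}L_\chi\,,\qquad L_\chi=\Big\{\frac{P(z)\,dz}{f_\chi}:\ P\in\C[z],\ \deg P\leq t(\chi)-2\Big\}\,.$$
In particular $\dim L_\chi=t(\chi)-1$, $L_\eps=\C\,\omega$, and
\begin{equation}\label{e.h}
h=\sum_{\chi\in\eps+\langle\psi\rangle}\frac{s(\chi)-2}{2}\,.
\end{equation}
\end{lemma}

\begin{proof}
An eigenform can be written as $P(z)\,dz/f_\chi$ with $P$ rational. It is anti-invariant exactly when $\chi\notin\langle\psi\rangle$. It is holomorphic on $\widehat X$ if and only if it is locally square-integrable. Since $0\leq t_j<1$, over $\C$ this means that $P$ is a polynomial. Over $\infty$ it means that $\deg P-t(\chi)\leq-2$. Finally, the coset $\eps+\langle\psi\rangle$ is stable under $\chi\mapsto-\chi$, which gives \eqref{e.h}.
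\end{proof}

\begin{definition}
A non-zero character $\chi$ is \emph{definite} if $t(\chi)=1$ or $t(-\chi)=1$. A type is \emph{definite} if every $\chi\in\eps+\langle\psi\rangle$ other than $\eps$ is definite.
\end{definition}

Note that $\chi$ is always definite when $s(\chi)\leq3$. When $s(\chi)=4$, it is definite unless $t(\chi)=2$.

\begin{lemma}\label{l.symmetry}
If the type is definite, then $B_q$ has rank $1$ at every point of $\cV(\psi)$.
\end{lemma}

\begin{proof}
This is the argument of \cite[Lemma 7.2]{ForniSurvey} and \cite[\S 3]{FM}. A deck transformation of $\widehat X\to\Proj^1(\C)$ sends $\omega$ to $\pm\omega$, so it preserves $B_q$. Therefore
\begin{equation}\label{e.orth}
B_q(L_\chi,L_{\chi'})=0\qquad\text{unless}\quad\chi+\chi'=0\,.
\end{equation}
For $\chi\neq\eps$ one of the spaces $L_\chi$, $L_{-\chi}$ is zero, so $L_\chi$ lies in the kernel of $B_q$. What remains is the line $L_\eps=\C\,\omega$, on which $B_q\neq0$.
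\end{proof}

The position of the branch points plays no role in this proof, which is why some of them may be left free. For the classification we also need a converse.

The sphere $(\Proj^1(\C),q_0)$ is the quotient by $\pm1$ of a flat torus $\R^2/\Lambda$, and $x_1,\dots,x_4$ are the images of the $2$-torsion points. Call a point of $\cV(\psi)$ \emph{rational} if $x_5,\dots,x_n$ are images of torsion points. A finite index subgroup of $SL(\Lambda)$ then fixes all the torsion points involved, and so it stabilizes $(X,q)$. Hence a rational point has a lattice stabilizer, and its orbit is closed and carries an invariant probability measure. Rational points are dense in $\cV(\psi)$.

\begin{lemma}\label{l.converse}
If the type is not definite, then $\cV(\psi)$ contains a closed orbit with $\lambda_2^->0$.
\end{lemma}

\begin{proof}
Choose $\chi\neq\eps$ in $\eps+\langle\psi\rangle$ with $t(\chi)\geq2$ and $t(-\chi)\geq2$. Let $S$ be its support, so that $f_\chi f_{-\chi}=\prod_{j\in S}(z-x_j)$ after normalization. Choose a subset $S_0\subset S$ with four elements, which contains a free index if $S$ does. The polynomial $\prod_{j\in S\setminus S_0}(z-x_j)$ has degree $(t(\chi)-2)+(t(-\chi)-2)$. Splitting it into two factors, we find $\alpha\in L_\chi$ and $\beta\in L_{-\chi}$ with $\alpha\beta=dz^2/\prod_{j\in S_0}(z-x_j)$. Write $q_0=\phi(z)\,dz^2$ and let $dA$ be Lebesgue measure on $\C$. Then
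\begin{equation}\label{e.integral}
B_q(\alpha,\beta)=2N\int_\C\frac{\overline{\phi(z)}}{|\phi(z)|}\,\frac{dA(z)}{\prod_{j\in S_0}(z-x_j)}\,.
\end{equation}

If $S_0$ is the set of corners, the integrand is $|\phi|/c$ and the integral is not zero. Otherwise, fix a free index $j\in S_0$ and let only $x_j$ vary. The integral is then $F(x_j)$, where
$$F(\xi)=\int_\C\frac{k(z)}{z-\xi}\,dA(z)\,,\qquad k(z)=\frac{\overline{\phi(z)}}{|\phi(z)|}\prod_{i\in S_0\setminus\{j\}}\frac1{z-x_i}\,.$$
The function $k$ is integrable, and $\partial F/\partial\overline\xi=-\pi k\neq0$ in the sense of distributions. So $F(x_j)\neq0$ for some position of $x_j$ distinct from the other points.

In both cases \eqref{e.integral} is non-zero at some point of $\cV(\psi)$. By continuity it is non-zero at a rational point, and on a neighborhood of this point in its orbit. By \eqref{e.orth}, the forms $\alpha$ and $\beta$ lie in $\omega^\perp$, so $B_q$ has rank at least $2$ there. Corollary~\ref{c.rank} concludes the proof.
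\end{proof}

\section{The examples}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Taking $x_5$ to be the point at infinity in \eqref{e.curves}, we see that the three families are the sets $\cV(\psi)$ of types
$$(4;1,1,2,2;2)\,,\qquad(4;1,1,1,2;3)\,,\qquad(3;1,1,1,1;2)\,.$$
In the first two cases the element of order $2$ in $\langle\psi\rangle$ is $\frac12(1,1,0,0;0)$, respectively $\frac12(1,1,1,0;1)$. In the third case there is no such element. Hence $\eps\notin\langle\psi\rangle$ and $q$ is not a square. The strata are read off from \eqref{e.orders}.

\smallskip
(a) The elements of $\eps+\langle\psi\rangle$ other than $\eps$ are as follows.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c}
\text{type}&\qquad\qquad\chi&t(\chi)\\ \hline
&\eps+\psi=\frac14(3,3,0,0;2)&2\\
(4;1,1,2,2;2)&\eps+2\psi=\frac12(0,0,1,1;0)&1\\
&\eps+3\psi=\frac14(1,1,0,0;2)&1\\ \hline
&\eps+\psi=\frac14(3,3,3,0;3)&3\\
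(4;1,1,1,2;3)&\eps+2\psi=\frac12(0,0,0,1;1)&1\\
&\eps+3\psi=\frac14(1,1,1,0;1)&1\\ \hline
(3;1,1,1,1;2)&\eps+\psi=\frac16(5,5,5,5;4)&4\\
&\eps+2\psi=\frac16(1,1,1,1;2)&1
\end{array}
$$
In each case the only listed character with $t(\chi)>1$ is $\eps+\psi$, and its opposite $\eps-\psi$ has $t=1$. So the three types are definite, and $\Omega^-=\C\,\omega\oplus L_{\eps+\psi}$ has dimension $2$, $3$ and $4$ respectively. Lemma~\ref{l.symmetry} and Corollary~\ref{c.rank} give (a).

\smallskip
(b) Let $\Gamma(2)$ be the principal congruence subgroup of level $2$, and consider the homogeneous space
$$\big(SL(2,\R)\ltimes\R^2\big)\big/\big(\Gamma(2)\ltimes\Z^2\big)\,.$$
A point of this space consists of a unimodular lattice $\Lambda$, a labelling of the $2$-torsion points of $\R^2/\Lambda$, and a point $p\in\R^2/\Lambda$. Let $\cY$ be the invariant open subset where $2p\neq0$. To a point of $\cY$ we associate the sphere $(\R^2/\Lambda)/\pm1$, with the images $x_1,\dots,x_4$ of the $2$-torsion points and the image $x_5$ of $p$. Passing to the cyclic cover of the given type and rescaling to area $1$, we obtain a continuous $SL(2,\R)$-equivariant surjection
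$$\Phi:\cY\to\cV(\psi)\,.$$

The fibers of $\Phi$ are finite. Indeed, $X$ has genus $3$ or $4$, so it has finitely many cyclic groups of automorphisms. Together with $q$, the deck group determines the quotient sphere, the differential $q_0$ and the five branch points. These in turn determine the point of $\cY$ up to finitely many choices. By equivariance, the preimage of any orbit under $\Phi$ is a finite union of orbits.

For each $m\geq3$, choose $y_m\in\cY$ for which $p$ has order $m$. Then $\Phi(y_m)$ is rational, so its orbit is closed. The order of $p$ is constant along orbits in $\cY$, so the points $y_m$ lie on pairwise distinct orbits. Hence each orbit in $\cV(\psi)$ contains $\Phi(y_m)$ for only finitely many $m$. This proves (b).

\smallskip
(c) The Haar probability measure $\nu$ of the homogeneous space gives full measure to $\cY$. The action of $SL(2,\R)$ is the suspension of the linear action of $\Gamma(2)$ on $\R^2/\Z^2$. The latter is ergodic because $\Gamma(2)$ contains a hyperbolic matrix. Therefore $\nu$ is ergodic, and so is $\Phi_*\nu$. Orbits have dimension $3$ and $\cY$ has dimension $5$, so a finite union of orbits has $\nu$-measure zero. It follows that every orbit has $\Phi_*\nu$-measure zero.
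\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.range}]
The upper bound is Corollary~\ref{c.bound}, and Theorem~\ref{t.main} covers $h=2,3,4$. For $h=5$ take the cyclic cover of type $(5;1,1,1,2)$, from \cite{FMZ1}. The elements of $\eps+\langle\psi\rangle$ other than $\eps$ are $\pm\frac1{10}(1,1,1,7)$ and $\pm\frac1{10}(3,3,3,1)$. They are definite, and \eqref{e.h} gives $h=5$.
\end{proof}

\section{Other cyclic covers}

We identify two types if they differ by multiplication by a unit of $\Z/N$, a permutation of the corners, and a permutation of the free indices.

\begin{theorem}\label{t.list}
Consider a type with $\eps\notin\langle\psi\rangle$ and $h\geq2$. Every ergodic $SL(2,\R)$-invariant probability measure carried by $\cV(\psi)$ is degenerate if and only if the type is one of the following.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|c|c}
\text{type}&\text{stratum}&g&h\\ \hline
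(4;1,1,2,2;2)&\cQ(2,2,2,2)&3&2\\
(4;1,1,1,2;3)&\cQ(6,2,2,2)&4&3\\
(3;1,1,1,1;2)&\cQ(4,1,1,1,1)&3&4\\ \hline
(4;1,1,2,0)&\cQ(2,2,-1,-1,-1,-1)&1&2\\
(3;1,1,1,0)&\cQ(1,1,1,-1,-1,-1)&1&3\\
(6;2,2,5,3)&\cQ(4,1,1,1,1)&3&4\\
(8;1,1,4,2)&\cQ(6,6,2,2)&5&4\\
(8;1,5,4,6)&\cQ(6,6,2,2)&5&4\\
(5;1,1,1,2)&\cQ(3,3,3,3)&4&5
\end{array}
$$
\end{theorem}

The last six rows are single closed orbits. They include the examples of \cite{FMZ1} with $h\geq 2$, and we make no claim of novelty for them.

\begin{proof}
By Lemmas~\ref{l.symmetry} and~\ref{l.converse}, we must list the definite types. We use two facts throughout.
\begin{itemize}
\item A definite type has $h\leq5$, by Corollary~\ref{c.bound} applied to the orbit of a rational point. Here $h$ is the sum \eqref{e.h}, whose terms are non-negative.
\item If $\psi$ defines a definite type, then so does every multiple of $\psi$, once the free indices outside its support are discarded.
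\end{itemize}

\smallskip
\emph{Case 1: $N$ is odd.} Every $\chi\in\eps+\langle\psi\rangle$ has the four corners in its support. So $h\geq N$, and $N\leq 5$. For $N=1$ we have $h=1$. Otherwise, after replacing $\psi$ by $-\psi$ if necessary, $\chi=\eps+\psi$ has $t(\chi)=1$. The numbers $2Nt_j$ are then odd at the corners, positive and even at the free indices, and add up to $2N$.

For $N=3$ they are $(1,1,1,3)$ or $(1,1,1,1;2)$. This gives the definite types $(3;1,1,1,0)$ and $(3;1,1,1,1;2)$.

For $N=5$ we have $h=1+2(n-2)$, so $n=4$. The possibilities are $(1,1,1,7)$, $(3,3,3,1)$ and $(1,1,3,5)$. The first two give the definite type $(5;1,1,1,2)$. For the third, $3\chi=\frac1{10}(3,3,9,5)$ is not definite.

\smallskip
From now on $N$ is even, and $\delta$ denotes the element of order $2$ in $\langle\psi\rangle$. The character $\eps+\delta$ has order $2$ and is definite, so
\begin{equation}\label{e.two}
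s(\eps+\delta)=2\,.
\end{equation}

\emph{Case 2: $N$ is even and has an odd part $m>1$.} Let $u\in\langle\psi\rangle$ have order $m$. It defines one of the three types found in Case 1.

Suppose that this type is $(5;1,1,1,2)$ or $(3;1,1,1,1;2)$. Then $\eps+\langle u\rangle$ contributes at least $4$ to $h$. The two characters $\eps+\delta\pm u$ have $s\geq4$ and contribute at least $2$ more, which is impossible.

So we may take $u=\frac13(1,1,1,0)$. By \eqref{e.two}, the character $\eps+\delta+u$ is obtained from $u$ by adding $\frac12$ in two places. According as two, one or none of these places are among the first three, its non-zero coordinates are, up to order,
$$\tfrac16(5,5,2)\,,\qquad\tfrac16(5,2,2,3)\,,\qquad\tfrac16(2,2,2,3,3)\,.$$
Only the first is definite. After relabelling, $\delta=\frac12(0,0,1,1)$, and $u+\delta$ gives the definite type $(6;2,2,5,3)$, with $h=4$.

If $4$ divided $N$, there would be $v\in\langle\psi\rangle$ with $2v=\delta$. The four characters $\eps\pm v\pm u$ would have all corners in their support, giving $h\geq8$. Hence $N=6$.

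\smallskip
\emph{Case 3: $N=2$ or $N=4$.} For $N=2$, \eqref{e.two} gives $h=1$. For $N=4$ we may assume that $\chi=\eps+\psi$ has $t(\chi)=1$. Its non-zero coordinates are then $\frac14(1,3)$, $\frac14(1,1,2)$ or $\frac14(1,1,1,1)$. The indices with odd numerator form the support of $\delta=2\chi$. By \eqref{e.two}, they are either two corners, or three corners and one free index. This leaves four possibilities, all definite:
$$
\begin{array}{llll}
\text{(i)}&\psi=\frac14(3,1,2,2),\ h=1\,;\quad&\text{(ii)}&\psi=\frac14(3,3,0,2),\ h=2\,;\\[3pt]
\text{(iii)}&\psi=\frac14(3,3,2,2;2),\ h=2\,;\quad&\text{(iv)}&\psi=\frac14(3,3,3,2;1),\ h=3\,.
\end{array}
$$
The last three are the rows of the table with $N=4$.

\smallskip
\emph{Case 4: $N=8$.} We may assume that $2\psi$ is one of (i)--(iv). Put $\chi=\eps+\psi$. Since $2\chi=2\psi$, the support of $\chi$ contains that of $2\psi$. The four odd multiples of $\chi$ add $2(s(\chi)-2)$ to the effective genus of $2\psi$. This excludes (iii) and (iv), where $s(\chi)\geq5$.

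In case (i) we must have $s(\chi)=4$. Thus $\chi=\frac18(k_1,k_2,k_3,k_4)$ with $k_1\in\{3,7\}$, $k_2\in\{1,5\}$ and $k_3,k_4\in\{2,6\}$. If $k_3\neq k_4$, then $k_1+k_2=8$ and $t(\chi)=2$. If $k_3=k_4$, then $(k_1,k_2)$ is $(3,1)$ or $(7,5)$. Multiplication by $5$ exchanges these two pairs and fixes $k_3,k_4$. So $t(\chi)$ and $t(5\chi)$ are consecutive elements of $\{1,2,3\}$, and one of them equals $2$. In either event the type is not definite.

In case (ii) we must have $s(\chi)=3$. Thus $\chi=\frac18(k_1,k_2,0,k_4)$ with $k_1,k_2\in\{3,7\}$, and $k_4$ is determined by the sum. The odd multiples of $\chi$ have $s=3$ and are definite. We obtain the type $(8;1,1,4,2)$ if $k_1=k_2$, and the type $(8;1,5,4,6)$ otherwise.

\smallskip
\emph{Case 5: $N\geq16$ is a power of $2$.} Passing to a multiple of $\psi$, we may assume $N=16$. By Case 4, the support of $2\psi$ contains the four corners, and hence so does that of $\eps+\psi$. The eight odd multiples of $\eps+\psi$ then give $h\geq8$, which is impossible.
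\end{proof}

We end with two remarks. First, Theorem~\ref{t.ekz} shows that a degenerate measure satisfies $\sum_{d_j\ {\rm odd}}1/(d_j+2)\leq4$. The type $(4;1,1,2,0)$ attains equality. Four simple poles are therefore not by themselves an obstruction (compare the discussion following Problem 2 in \cite{EKZ}).

Second, Theorem~\ref{t.list} concerns whole families, and special positions of the branch points can give further closed orbits. For instance, take the type $(2;1,1,1,1;1,1,1,1)$, and let $x_5,\dots,x_8$ be the images of the points of order $3$. The cross-ratio of these four points does not depend on the torus, a fact exploited by Bogomolov and Tschinkel \cite{BT}. For $\chi=\eps+\psi$, the integral \eqref{e.integral} is, up to a non-zero factor, the derivative of this cross-ratio along the Teichm\"uller flow. Hence it vanishes and the orbit is degenerate. We do not have a classification of all degenerate measures, and we do not know whether there are infinitely many of them in effective genus $5$.

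\begin{thebibliography}{99}

\bibitem{Aulicino} D. Aulicino, \emph{Affine invariant submanifolds with completely degenerate Kontsevich-Zorich spectrum}, Ergodic Theory Dynam. Systems \textbf{38} (2018); arXiv:1302.0913.

\bibitem{AN} D. Aulicino and C. Norton, \emph{Shimura-Teichm\"uller curves in genus 5}, J. Mod. Dyn. \textbf{16} (2020).

\bibitem{AMY} A. Avila, C. Matheus and J.-C. Yoccoz, \emph{$SL(2,\R)$-invariant probability measures on the moduli spaces of translation surfaces are regular}, Geom. Funct. Anal. \textbf{23} (2013).

\bibitem{BT} F. Bogomolov and Yu. Tschinkel, \emph{Unramified correspondences}, Contemp. Math. \textbf{300} (2002).

\bibitem{BP} J. Booher and R. Pries, \emph{Producing supersingular curves of genus five}, arXiv:2410.20262.

\bibitem{B} I. Bouw, \emph{The $p$-rank of ramified covers of curves}, Compositio Math. \textbf{126} (2001).

\bibitem{CW} P. B. Cohen and J. Wolfart, \emph{Algebraic Appell-Lauricella functions}, Analysis \textbf{12} (1992).

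\bibitem{EKZ2} A. Eskin, M. Kontsevich and A. Zorich, \emph{Lyapunov spectrum of square-tiled cyclic covers}, J. Mod. Dyn. \textbf{5} (2011).

\bibitem{EKZ} A. Eskin, M. Kontsevich and A. Zorich, \emph{Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow}, Publ. Math. IH\'ES \textbf{120} (2014); arXiv:1112.5872.

\bibitem{EM} A. Eskin and M. Mirzakhani, \emph{Invariant and stationary measures for the $SL(2,\R)$ action on moduli space}, Publ. Math. IH\'ES \textbf{127} (2018).

\bibitem{Forni} G. Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. \textbf{155} (2002).

\bibitem{ForniSurvey} G. Forni, \emph{On the Lyapunov exponents of the Kontsevich-Zorich cocycle}, Handbook of Dynamical Systems, vol. 1B, Elsevier, 2006.

\bibitem{FM} G. Forni and C. Matheus, \emph{An example of a Teichm\"uller disk in genus 4 with degenerate Kontsevich-Zorich spectrum}, arXiv:0810.0023.

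\bibitem{FMZ1} G. Forni, C. Matheus and A. Zorich, \emph{Square-tiled cyclic covers}, J. Mod. Dyn. \textbf{5} (2011).

\bibitem{FMZ2} G. Forni, C. Matheus and A. Zorich, \emph{Lyapunov spectrum of invariant subbundles of the Hodge bundle}, Ergodic Theory Dynam. Systems \textbf{34} (2014); arXiv:1112.0370.

\bibitem{FMZ3} G. Forni, C. Matheus and A. Zorich, \emph{Zero Lyapunov exponents of the Hodge bundle}, Comment. Math. Helv. \textbf{89} (2014).

\bibitem{GH} J. Grivaux and P. Hubert, \emph{Loci in strata of meromorphic differentials with fully degenerate Lyapunov spectrum}, arXiv:1307.3481.

\bibitem{McMullen} C. McMullen, \emph{Braid groups and Hodge theory}, Math. Ann. \textbf{355} (2013).

\bibitem{Moeller} M. M\"oller, \emph{Shimura and Teichm\"uller curves}, J. Mod. Dyn. \textbf{5} (2011).

\end{thebibliography}

\end{document}
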